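\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{summary}{Summary of results}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}
\title[Exact hypotheses for local monotonicity]{Necessary and sufficient conditions for local monotonicity on evolving Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the local monotonicity formula of Ecker, Knopf, Ni and Topping holds. Their hypotheses of completeness, regularity and compactness are replaced by one condition on the heatballs, which is necessary as well as sufficient. Their inequality for subsolutions is sharpened to an identity, whose validity we also characterize. On a complete Ricci flow with no curvature bound, the identity holds at every radius for every nonnegative distributional subsolution that tends to zero in measure at the final time, as soon as the local quantity converges at one radius. An explicit example shows that this fails for general complete flows.
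\end{abstract}
\maketitle

\section{Introduction}

Our results grow out of one computation, which we first carry out formally. Let $(\M^n,g(t))$ evolve by $\partial_t g=2h$, and put
\[
S=-\tr_g h,\qquad \Box=\partial_t-\Delta,\qquad L=\partial_t+\Delta-S .
\]
Thus $S=R$ for Ricci flow, and $Lu=0$ is the conjugate heat equation. If nothing crosses the boundary of space-time, then
\begin{equation}\label{parts}
\int(u\,\Box\varphi+\varphi\,Lu)\,d\mu\,dt=0 .
\end{equation}
Given $\Psi\ge0$ and $r>0$, write $\psi=\log\Psi$ and $\psi_{(r)}=\log(r^n\Psi)$, and let $E_r=\{\Psi>r^{-n}\}$ be the \emph{heatball} of radius $r$. Let $F_r(z)=z-r^{-n}-r^{-n}\log(r^nz)$ for $z>r^{-n}$, and $F_r(z)=0$ otherwise. Then
\[
LF_r(\Psi)=r^{-n}\big(|\nabla\psi|^2+S\psi_{(r)}\big)1_{E_r}+F_r'(\Psi)L\Psi .
\]
The difference $u=F_{r_1}(\Psi)-F_{r_0}(\Psi)$ grows only like $\log\Psi$, so one expects (\ref{parts}) to hold for it even if $\Psi$ has a pole at the final time. In terms of
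\begin{equation}\label{P}
P_\varphi(r)=\int_{E_r}\big(|\nabla\psi|^2+S\psi_{(r)}\big)\varphi\,d\mu\,dt,
\end{equation}
the outcome is
\begin{equation}\label{formal}
\frac{P_\varphi(r_1)}{r_1^n}+\int_{r_0}^{r_1}\frac{n}{r^{n+1}}\int_{E_r}\Big(\psi_{(r)}\Box\varphi+\varphi\frac{L\Psi}{\Psi}\Big)d\mu\,dt\,dr=\frac{P_\varphi(r_0)}{r_0^n}.
\end{equation}

This formula is due to Ecker, Knopf, Ni and Topping. Their main theorem \cite[Theorem 7]{EKNT} concerns a complete flow that is smooth up to the final time $b$. It requires $\Psi$ to be positive and locally Lipschitz, and the heatballs to lie in a compact set, which is arranged by taking the radii small. It also requires that $|\nabla\psi|^2$ be integrable over the heatballs, and that the integral of $|\psi|$ over their time slices tend to zero as $t\nearrow b$. The conclusion is (\ref{formal}) when $\Psi$ is smooth and $L\Psi/\Psi$ is integrable. When $\Psi$ is only a Lipschitz subsolution, it is the inequality obtained by dropping $L\Psi$. The following examples describe the closest related work.

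\begin{example}
For the Euclidean heat kernel, (\ref{formal}) gives Watson's mean value theorem \cite{W}. Versions for variable coefficients are in \cite{FG,MPP}, and the version for mean curvature flow is Ecker's \cite{E}.
\end{example}

\begin{example}
For Ricci flow, one may take $\Psi$ to be a heat kernel or Perelman's reduced-volume density \cite{P}. Ni \cite{N} refines the formula to heat spheres when $\Psi$ is smooth and the heatballs are compact. Yokota \cite{Y} treats all radii for the reduced-volume density on ancient flows of bounded curvature, and identifies the limit as $r\to\infty$. There too the heatballs are precompact.
\end{example}

\begin{example}
On a complete Ricci flow without curvature bounds, the minimal conjugate heat kernel loses no mass, by Kuwada and Philipowski \cite{KP}. Huang and Peng \cite{HP} prove entropy monotonicity for minimal solutions on such flows, using Dirichlet heat solutions as cutoffs. For a general $\Psi$ there is another danger: mass might \emph{enter} from infinity.
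\end{example}

We call a space-time set \emph{massive} if it carries a nonzero bounded $u\ge0$ with $Lu\ge0$. We call it \emph{sealed} if it admits cutoff functions $\chi$ with $\Box\chi$ small in $L^1$ on the set. The first term is borrowed from elliptic potential theory \cite{G}. On a fixed manifold, links between Green's formula and behavior at infinity are studied in \cite{GM}.

\begin{summary}
Let $\Psi\ge0$ be locally integrable, with $L\Psi\ge0$ as a distribution.
\begin{enumerate}
\item On any evolving manifold, complete or not, suppose the integrals converge. Then (\ref{formal}) holds with $\le$ for all $\varphi\ge0$ if and only if the heatballs are not massive. It holds with equality for all bounded $\varphi\ge0$ if and only if they are sealed.
\item On any complete Ricci flow, restricted to times $t>c$ for some interior time $c$, all heatballs are sealed if $\Psi\to0$ in measure as $t\nearrow b$. The time $b$ may be singular. Convergence of $P_1$ at one radius then gives (\ref{formal}) at all radii.
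\item For general complete flows, compactness of the heatballs cannot simply be deleted from \cite[Theorem 7]{EKNT}.
\end{enumerate}
\end{summary}

The precise form of (1), which also allows $L\Psi$ to change sign, is Theorem~\ref{main} in Section~\ref{derivation}. Section~\ref{cutoffs} constructs the cutoff functions behind (2). As a by-product, bounded solutions of the conjugate heat equation are unique on every complete Ricci flow. Section~\ref{ricci} proves (2) and treats singular times and flows through singularities. Section~\ref{kernels} concerns heat kernels, and Section~\ref{counter} gives the example for (3). The Appendix contains two local facts about rough subsolutions.

\section{Derivation of the formula}\label{derivation}

Let $\M^n$ be connected, and let $g(t)$ be smooth on $\X=\M^n\times(a,b)$, where $-\infty\le a<b\le\infty$. We assume neither completeness nor any behavior at $t=a,b$. Unmarked integrals are over $\X$ with respect to $d\mu\,dt$. We write $E(t)$ for a time slice of $E\subseteq\X$, and we ignore null sets of times in limits. A \emph{subsolution} is a function $0\le u\in L^1_{loc}(\X)$ with $Lu\ge0$, that is, $\int u\,\Box\zeta\le0$ for all $0\le\zeta\in C_c^\infty(\X)$.

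We put $[\alpha]_\pm=\max\{\pm\alpha,0\}$. For $\delta>0$ we fix a smooth convex function $G_\delta$ with
\[
G_\delta=0\text{ on }(-\infty,\delta],\qquad G_\delta'=1\text{ on }[2\delta,\infty),\qquad G_\delta''\le2/\delta .
\]

\begin{assumption}\label{A1}
The function $\Psi\ge0$ is locally bounded, $\nabla\Psi\in L^2_{loc}$, and $\nu=L\Psi$ is a signed Radon measure.
\end{assumption}

Every subsolution satisfies this, by Lemma~\ref{regular}. Since $\Psi$ may be discontinuous, the quotient $\nu/\Psi$ needs a definition. Let $\pi:\X\times\mathbb R\to\X$ be the projection. Lemma~\ref{chainlemma} provides a unique signed measure $m$ on $\X\times\mathbb R$ such that
\begin{equation}\label{chain}
L\beta(\Psi)=\beta''(\Psi)|\nabla\Psi|^2+S\big(\Psi\beta'(\Psi)-\beta(\Psi)\big)+\pi_*\big(\beta'(z)\,m\big)
\end{equation}
for all smooth $\beta$. If $\nu\ge0$, then $m\ge0$. For smooth $\varphi\ge0$, define
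\[
D_\varphi(r)=\int_{E_r}\psi_{(r)}\Box\varphi\,d\mu\,dt+\int_{\{z>r^{-n}\}}\frac{\varphi}{z}\,dm .
\]
If $\Psi$ is continuous, the last term is simply $\int_{E_r}\varphi\Psi^{-1}d\nu$. We also split $P_\varphi=P^+_\varphi-P^-_\varphi$, where
\[
P^+_\varphi(r)=\int_{E_r}\big(|\nabla\psi|^2+[S]_+\psi_{(r)}\big)\varphi,\qquad P^-_\varphi(r)=\int_{E_r}[S]_-\psi_{(r)}\varphi .
\]

Now fix an arbitrary $\bar r>0$. The next assumption serves to define $P_\varphi(r)$ and $D_\varphi(r)$ in $(-\infty,\infty]$ for $r\le\bar r$. It is vacuous when $S$, $\Box\varphi$ and $\nu$ are nonnegative.

\begin{assumption}\label{A2}
One has
\[
P^-_\varphi(\bar r)+\int_{E_{\bar r}}\psi_{(\bar r)}[\Box\varphi]_-+\int_{\{z>\bar r^{-n}\}}\frac\varphi z\,dm^-<\infty .
\]
\end{assumption}

\begin{definition}
A Borel set $E\subseteq\X$ is \emph{massive} if some bounded subsolution vanishes a.e.\ off $E$ without vanishing a.e. It is \emph{sealed} if for every compact $K\subset\X$ and $\eps>0$ there is $\chi\in C_c^\infty(\X)$ with
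\[
0\le\chi\le1,\qquad\chi\ge1-\eps\text{ on }K,\qquad\int_E|\Box\chi|<\eps .
\]
\end{definition}

\begin{theorem}\label{main}
Let $\Psi$ satisfy Assumption~\ref{A1}.
\begin{enumerate}
\item Suppose no $E_r$ with $r<\bar r$ is massive. Then for $0<r_0<r_1\le\bar r$ and every smooth $\varphi\ge0$ satisfying Assumption~\ref{A2},
\begin{equation}\label{formula}
\frac{P_\varphi(r_1)}{r_1^n}+\int_{r_0}^{r_1}\frac{n}{r^{n+1}}D_\varphi(r)\,dr\le\frac{P_\varphi(r_0)}{r_0^n}.
\end{equation}
\item Suppose every $E_r$ with $r<\bar r$ is sealed. Then (\ref{formula}) holds, and it is an equality whenever $\varphi$ is also bounded.
\item Conversely, suppose Assumption~\ref{A2} holds for $\varphi\equiv1$ and $P_1(\bar r)<\infty$. Fix $r_0<r_1=\bar r$. If (\ref{formula}) holds for all bounded smooth $\varphi\ge0$ with $\Box\varphi\ge0$, then no $E_r$ with $r<\bar r$ is massive. If in addition equality holds for $\varphi\equiv1$, then all these $E_r$ are sealed.
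\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 7]{EKNT}. Under its hypotheses, $E_{\bar r}$ lies in a compact subset of $\M^n\times(a,b]$, our two assumptions hold, and $\Vol E_r(t)\to0$ as $t\nearrow b$ for $r<\bar r$.\footnote{This is immediate from their Assumption 3 if $\bar r\le1$. For larger $\bar r$ we read that assumption with $\psi_{(\bar r)}$ in place of $\psi$, which is how their proof uses it.} Hence $E_r$ is sealed, with cutoffs of the form $\chi_0(x)\eta(t)$. Near $E_{\bar r}$, any smooth $\varphi$ is a difference of bounded nonnegative functions. So part (2) recovers their identity and supplies the term missing from their inequality.
\end{remark}

\begin{remark}\label{truncate}
Heatballs may reach an initial time $c\in(a,b)$. If $\Psi$ is a subsolution, then so is $\Psi1_{\{t>c\}}$, being a limit of functions $\eta(t)\Psi$ with $\eta'\ge0$. For continuous $\Psi$, the same approximation shows that the new $m$ is the old one on $\{t>c\}$, plus $d\mu\,dz$ on $\{t=c,\ 0<z<\Psi\}$. Thus all integrals are restricted to $t>c$, and $D_\varphi(r)$ acquires the term $\int_{E_r(c)}\psi_{(r)}\varphi\,d\mu$.
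\end{remark}

The proof rests on two lemmas.

\begin{lemma}\label{duality}
A sealed set is not massive. If $E$ is not massive, then for every compact $K\subset\X$ and all $N,\eps>0$ there is $0\le\chi\in C_c^\infty(\X)$ with $\chi\ge N$ on $K$ and $\int_E[\Box\chi]_-<\eps$.
\end{lemma}

\begin{proof}
Let $u$ be a bounded subsolution vanishing off a sealed set $E$. Let $\omega(t)>0$ be smooth and bounded with $\omega'>0$. Testing with $\omega\chi$ gives $\int u\omega'\chi\le\eps\sup(u\omega)$, so $u=0$.

Now suppose $E$ is not massive, and consider the convex cone
\[
\{(\Box\chi_1)|_E-f:\ 0\le\chi_1\in C_c^\infty(\X),\ 0\le f\in L^1(E)\}\subseteq L^1(E).
\]
Suppose $u\in L^\infty(E)$ pairs nonpositively with this cone. Then its extension by zero is a bounded subsolution, so $u=0$. By the Hahn--Banach theorem, the cone is dense. Choose $0\le\chi_0\in C_c^\infty(\X)$ with $\chi_0\ge N$ on $K$, approximate $-\Box\chi_0$ within $\eps$ by an element of the cone, and take $\chi=\chi_0+\chi_1$.
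\end{proof}

\begin{lemma}\label{green}
Let $u\ge0$ be bounded and vanish off $E$. Suppose $Lu=\sigma_1-\sigma_2$ with nonnegative Radon measures $\sigma_i$, and let $\varphi\ge0$ be smooth. If $E$ is not massive, then
\begin{equation}\label{greeneq}
\int u[\Box\varphi]_++\int\varphi\,d\sigma_1\le\int u[\Box\varphi]_-+\int\varphi\,d\sigma_2
\end{equation}
in $[0,\infty]$. If $E$ is sealed and $\varphi$ is bounded, equality holds.
\end{lemma}

\begin{proof}
For every $\zeta\in C_c^\infty(\X)$ we have
\begin{equation}\label{test}
\int u\,\Box\zeta+\int\zeta\,d(\sigma_1-\sigma_2)=0 .
\end{equation}
Take $\chi$ from Lemma~\ref{duality} with $\chi>\varphi$ on $K$. Let $q(s)=G_\delta(s+2\delta)-G_\delta(2\delta)$, so that $q(s)=s$ for $s\ge0$. Then $\zeta=\varphi-q(\varphi-\chi)$ vanishes wherever $\chi$ does. Since $q$ is convex and $0\le q'\le1$,
\[
\Box\zeta\ge\big(1-q'(\varphi-\chi)\big)\Box\varphi-[\Box\chi]_- .
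\]
Inserting this in (\ref{test}) and letting $\delta\to0$ gives
\[
\int_{\{\varphi<\chi\}}u\,\Box\varphi+\int\min\{\varphi,\chi\}\,d(\sigma_1-\sigma_2)\le\eps\sup u .
\]
So the left side of (\ref{greeneq}), restricted to $K$, exceeds the right side by at most $\eps\sup u$. As $K$ and $\eps$ are arbitrary, (\ref{greeneq}) follows.

Suppose next that $E$ is sealed and $\varphi\le C$. Choose cutoffs $\chi_k\to1$ with $\int_E|\Box\chi_k|\to0$. Put $\varphi_k=\varphi-C(1-\chi_k)$ and $\zeta_k=G_{1/k}(\varphi_k)$. Then $\zeta_k$ has compact support, $0\le\zeta_k\le\varphi$, and $\Box\zeta_k\le G'_{1/k}(\varphi_k)\Box\varphi+C|\Box\chi_k|$. By (\ref{test}),
\[
\int u\,G_{1/k}'(\varphi_k)[\Box\varphi]_-+\int\zeta_k\,d\sigma_2\le\int u[\Box\varphi]_++\int\varphi\,d\sigma_1+o(1).
\]
Here $\zeta_k\to\varphi$ everywhere and $G'_{1/k}(\varphi_k)\to1$ on $\{\varphi>0\}$, while $\Box\varphi=0$ a.e.\ on $\{\varphi=0\}$. Fatou's lemma gives the reverse of (\ref{greeneq}).
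\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We approximate $F_r$ so that differences become bounded. For $0\le\theta\in C_c^\infty((1,\infty))$, put
\[
F_r^\theta(z)=\int\theta(s)[z-sr^{-n}]_+\,ds,\qquad\beta^\theta=F^\theta_{r_1}-F^\theta_{r_0}.
\]
The function $\beta^\theta$ is smooth, bounded, nonnegative and nondecreasing. Moreover, $u=\beta^\theta(\Psi)$ vanishes off some $E_r$ with $r<r_1$. By (\ref{chain}),
\[
LF_r^\theta(\Psi)=A_r+SB_r+\pi_*\big((F_r^\theta)'m\big),
\]
where
\[
A_r=r^n\theta(r^n\Psi)|\nabla\Psi|^2,\qquad B_r=r^{-n}\int_0^{r^n\Psi}s\,\theta(s)\,ds .
\]
Hence $Lu=\sigma_1^\theta-\sigma_2^\theta$, with
\begin{align*}
\sigma_1^\theta&=A_{r_1}+[S]_+B_{r_1}+[S]_-B_{r_0}+\pi_*\big((\beta^\theta)'m^+\big),\\
\sigma_2^\theta&=A_{r_0}+[S]_+B_{r_0}+[S]_-B_{r_1}+\pi_*\big((\beta^\theta)'m^-\big).
\end{align*}
Each of these terms, like $u$ itself, is nonnegative and linear in $\theta$.

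Apply Lemma~\ref{green} along a sequence $\theta_j\nearrow s^{-2}1_{\{s>1\}}$. Then $A_r\nearrow r^{-n}|\nabla\psi|^21_{E_r}$ and $B_r\nearrow r^{-n}[\psi_{(r)}]_+$. Also, $\beta^{\theta_j}$ and its derivative increase to
\[
\beta(z)=\int_{r_0}^{r_1}\frac n{r^{n+1}}[\log(r^nz)]_+\,dr,\qquad\beta'(z)=\int_{r_0}^{r_1}\frac n{r^{n+1}}\frac{1_{\{z>r^{-n}\}}}{z}\,dr .
\]
By monotone convergence,
\begin{multline*}
\int\beta(\Psi)[\Box\varphi]_++\frac{P^+_\varphi(r_1)}{r_1^n}+\frac{P^-_\varphi(r_0)}{r_0^n}+\int\varphi\beta'\,dm^+\\
\le\int\beta(\Psi)[\Box\varphi]_-+\frac{P^+_\varphi(r_0)}{r_0^n}+\frac{P^-_\varphi(r_1)}{r_1^n}+\int\varphi\beta'\,dm^-,
\end{multline*}
with equality in the situation of (2). The four terms involving negative parts are finite by Assumption~\ref{A2}. Subtracting them and using Tonelli's theorem proves (1) and (2).

\medskip
We turn to (3). Its hypotheses give a finite measure $\sigma\ge0$ on $\X$ such that
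\begin{equation}\label{dominate}
\int\beta(\Psi)\Box\varphi\le\int\varphi\,d\sigma
\end{equation}
for all bounded smooth $\varphi\ge0$ with $\Box\varphi\ge0$. Indeed, we may take for $\sigma$ the sum of $\pi_*(\beta'm^-)$ and the absolute values of the integrands of $P_1(r_0)/r_0^n$ and $P_1(r_1)/r_1^n$.

Let $r<\bar r$, and let $v$ be a bounded subsolution vanishing off $E_r$. Since $\beta(\Psi)\ge\beta(r^{-n})>0$ on $E_r$, we may scale $v$ so that $v\le\beta(\Psi)$. Fix $0\le f\in C_c^\infty(\X)$. On a smooth precompact exhaustion $\Omega_j$ of $\M^n$, solve $\Box\varphi_j=f$ with zero lateral values and $\varphi_j=0$ at early times. The $\varphi_j$ increase to a bounded smooth $\varphi$ with $\Box\varphi=f$. Choose smooth nonincreasing functions $\eta_j(t)\in[0,1]$ that vanish near $b$ and tend to $1$. Then $\zeta_j=\eta_jG_{1/j}(\varphi_j)$ belongs to $C_c^\infty(\X)$ and satisfies
\[
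0\le\zeta_j\le\varphi,\qquad\zeta_j\to\varphi,\qquad\Box\zeta_j\le f .
\]
Using $\int v\,\Box\zeta_j\le0$, and then (\ref{dominate}) for $\varphi-\zeta_j$, we get
\[
\int vf\le\int v\,\Box(\varphi-\zeta_j)\le\int(\varphi-\zeta_j)\,d\sigma\longrightarrow0 .
\]
So $v=0$, and $E_r$ is not massive.

Finally, assume equality for $\varphi\equiv1$. The number $d(\theta)=\sigma_2^\theta(\X)-\sigma_1^\theta(\X)$ is finite and nonnegative by Lemma~\ref{green}, and it is linear in $\theta$. Thus $d(\theta_j)$ is nondecreasing in $j$. Equality says that $d(\theta_j)\to0$, so $d(\theta_j)=0$ for all $j$.

Given $r<\bar r$, fix $j$ so large that $u=\beta^{\theta_j}(\Psi)$ has a positive lower bound on $E_r$. It vanishes off some $E_{r'}$ with $r'<\bar r$. Compose the functions of Lemma~\ref{duality} with a smooth concave function that vanishes at $0$ and equals $1$ on $[2,\infty)$. This gives cutoffs $0\le\chi_k\le1$, eventually equal to $1$ on each compact set, with $\int_{E_{r'}}[\Box\chi_k]_-\to0$. By (\ref{test}), $\int u\,\Box\chi_k\to d(\theta_j)=0$. Hence $\int u|\Box\chi_k|\to0$, and $E_r$ is sealed.
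\end{proof}

\section{Cutoff functions on complete flows}\label{cutoffs}

To use Theorem~\ref{main} for Ricci flow, we need cutoffs whose heat operator is small from both sides. Those built from the distance function, as in \cite{P}, control $\Box\chi$ only from above. We build ours from Dirichlet heat solutions, a device also used in \cite{HP}. The main point is the strong convergence in Step 4.

\begin{theorem}\label{cutoff}
Let $g(t)$, $0\le t\le T$, be a smooth family of complete metrics with $h+\Rc\ge0$ and $S\ge-k$, where $k\ge0$. For every compact $K\subseteq\M^n$ and $\eps>0$, there is $\chi\in C_c^\infty(\M^n\times[0,T])$ with
\[
0\le\chi\le1,\qquad\chi\ge1-\eps\text{ on }K\times[0,T],\qquad\int_0^T\!\!\int_{\M^n}|\Box\chi|\,d\mu\,dt<\eps .
\]
\end{theorem}

\begin{proof}
We may assume $\M^n$ is noncompact. We write $\iint$ for integration over $\M^n\times[0,T]$.

\emph{Step 1: a maximum principle.} The function $d=d_{g(t)}(x_0,x)$ is continuous and proper on $\M^n\times[0,T]$, by completeness of each slice and local uniform continuity of $g$. Where $d\ge1$, it has smooth upper barriers with $|\nabla d|=1$ and $\Box d\ge-C$ at the point of contact. This is \cite[Lemma 8.3(a)]{P}, whose proof uses only $h+\Rc\ge0$ and a curvature bound on the compact set $\{d\le1\}$; compare \cite{KP}. So for large $C'$, the proper function $\rho=G_1(d)+C't\ge0$ satisfies
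\[
|\nabla\rho|\le1,\qquad\Box\rho\ge1
\]
in the same sense. Let $v$ be smooth and bounded, with $\Box v\le0$ and $v(\cdot,0)\le0$. Then $v-\delta\rho$ must attain its maximum at $t=0$. Letting $\delta\to0$ shows that $v\le0$.

\emph{Step 2: a gradient estimate.} Let $f=f_0^2$, where $f_0\in C_c^\infty(\M^n)$ and $0\le f_0\le1$. On a smooth precompact exhaustion $\Omega_j$, let $w_j$ and $Z_j$ be the Dirichlet heat solutions with initial values $f$ and $4|\nabla f_0|^2$, extended by zero. They increase, locally smoothly, to bounded heat solutions $w\le1$ and $Z$. Because $S\ge-k$, both $\int w\,d\mu$ and $\int Z\,d\mu$ are bounded on $[0,T]$. As $f_0\nearrow1$, Step 1 shows that $w\nearrow1$. We fix $f_0$ so that $w>1-\eps/2$ on $K\times[0,T]$.

The Bochner formula gives $\Box|\nabla w|^2\le-2|\nabla\nabla w|^2$. On the compact set $\{\rho\le A\}$, put $\eta=1-\rho/A$ and $Q=\eta^2|\nabla w|^2+4A^{-2}w^2$. Where $\eta>0$ we have, in the barrier sense,
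\begin{align*}
\Box Q&\le-2\eta^2|\nabla\nabla w|^2+8\eta|\nabla\eta||\nabla w||\nabla\nabla w|-(2|\nabla\eta|^2+8A^{-2})|\nabla w|^2\\
&\le-2A^{-2}|\nabla w|^2 .
\end{align*}
So at a maximum of $Q$, either $t=0$ or $\eta|\nabla w|=0$. Letting $A\to\infty$ shows that $|\nabla w|$ is bounded. Next, for $W=w+\delta$, the standard computation gives
\[
\Box\frac{|\nabla w|^2}{W}=-\frac2W\Big(\Big|\nabla\nabla w-\frac{dw\otimes dw}{W}\Big|^2+(h+\Rc)(\nabla w,\nabla w)\Big)\le0 .
\]
Applying Step 1 to $|\nabla w|^2/W-Z$ and letting $\delta\to0$, we obtain
\begin{equation}\label{grad}
|\nabla w|^2\le wZ\le Z .
\end{equation}

\emph{Step 3: the Hessian is square integrable.} On $\Omega_j$, put $v_j=|\nabla w|^2-Z+Z_j$. By (\ref{grad}), $v_j\le Z_j$, so $G_\delta(v_j)$ vanishes near $\partial\Omega_j$. Hence
\[
\frac d{dt}\int_{\Omega_j}G_\delta(v_j)\,d\mu\le\int_{\Omega_j}\big(kG_\delta(v_j)-2G_\delta'(v_j)|\nabla\nabla w|^2\big)d\mu .
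\]
Multiply by $e^{-kt}$ and integrate in time. Then let $j\to\infty$ and $\delta\to0$, using Fatou's lemma. Since $\nabla\nabla w=0$ a.e.\ on $\{\nabla w=0\}$, this gives
\[
2\iint|\nabla\nabla w|^2\le e^{kT}\int|\nabla f|^2\,d\mu_{g(0)}<\infty .
\]

\emph{Step 4: strong convergence.} By Step 3, $w\Delta w$ is integrable over space-time. For a.e.\ $t$, the field $w\nabla w$ and its divergence are integrable on the complete manifold $(\M^n,g(t))$. Gaffney's theorem \cite{Ga} then gives $\int w\Delta w\,d\mu=-\int|\nabla w|^2d\mu$. At each fixed point of $\M^n$,
\[
\partial_t\big(e^{-kt}w^2d\mu\big)=e^{-kt}\big(2w\Delta w-(k+S)w^2\big)d\mu .
\]
We integrate first in time and then in space. The theorems of Fubini and Tonelli apply because $w\Delta w\in L^1$ and $k+S\ge0$. They yield
\[
e^{-kT}\int w^2\,d\mu_{g(T)}+\iint e^{-kt}\big(2|\nabla w|^2+(k+S)w^2\big)=\int f^2\,d\mu_{g(0)} .
\]
Each $w_j$ satisfies the same identity, and the terms without gradients converge monotonically. Therefore $\iint e^{-kt}|\nabla w_j|^2\to\iint e^{-kt}|\nabla w|^2$. The integrands converge pointwise, so Scheff\'e's lemma shows that $|\nabla w_j|^2\to|\nabla w|^2$ in $L^1(\M^n\times[0,T])$.

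\emph{Step 5: the cutoff.} The function $\chi=G_\delta(w_j)$ is smooth and compactly supported, with $\Box\chi=-G_\delta''(w_j)|\nabla w_j|^2$. By Step 4 and (\ref{grad}),
\[
\lim_{j\to\infty}\iint|\Box\chi|=\iint G_\delta''(w)|\nabla w|^2\le4\iint_{\{0<w\le2\delta\}}Z .
\]
The right side tends to zero with $\delta$. Since $\chi\ge w_j-2\delta$, it suffices to take $\delta$ small and then $j$ large.
\end{proof}

Chen \cite[Corollary 2.3]{C} proves that a complete Ricci flow on $[t_0,t_1]$ satisfies $R\ge-n/(2(t-t_0))$, with no curvature hypothesis. So Theorem~\ref{cutoff} applies to every complete Ricci flow away from its initial time.

\begin{corollary}
On a complete Ricci flow defined for $0\le t\le T$, a bounded solution of $Lu=0$ that tends to zero in $L^1_{loc}$ as $t\nearrow T$ vanishes identically.
\end{corollary}

\begin{proof}
The function $|u|$ is a subsolution. Given $t>0$, take $\chi$ from Theorem~\ref{cutoff} on $[t,T]$. Then $\int|u|\chi\,d\mu_{g(t)}\le\eps\sup|u|$.
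\end{proof}

\section{Heatballs for Ricci flow}\label{ricci}

In this section $b<\infty$. For Ricci flow we have $h=-\Rc$ and $S=R$.

\subsection{Complete flows}

We say that $\Psi\to0$ \emph{in measure} if $\Vol_{g(t)}E_r(t)\to0$ as $t\nearrow b$ for every $r>0$. If the flow extends smoothly and completely to $t=b$, we require this only within each compact subset of $\M^n$.

\begin{corollary}\label{RF}
Let $g(t)$, $a<t<b$, be a complete Ricci flow, and let $\Psi$ be any subsolution with $\Psi\to0$ in measure. Fix $c\in(a,b)$, and restrict to $t>c$ as in Remark~\ref{truncate}. Then every heatball is sealed. Moreover, unless $P_1^+(r)=\infty$ for every $r>0$, the identity
\[
\frac{P_\varphi(r_1)}{r_1^n}-\frac{P_\varphi(r_0)}{r_0^n}=-\int_{r_0}^{r_1}\frac n{r^{n+1}}D_\varphi(r)\,dr
\]
holds for all $0<r_0<r_1<\infty$ and all smooth $\varphi$ with $\varphi$ and $\Box\varphi$ bounded, and all the integrals converge absolutely. In particular, $P_1(r)/r^n$ is then nonincreasing on $(0,\infty)$.
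\end{corollary}

\begin{proof}
Fix $r$, a compact $K\subset\X$, and $\eps>0$. Choose $t_0\in(a,c)$ earlier than $K$. If the flow extends smoothly and completely to $b$, let $t_1=b$. Otherwise choose $t_1\in(c,b)$ later than $K$, with $\Vol E_r(t)<\eps$ near $t_1$. Take $\chi$ from Theorem~\ref{cutoff} on $[t_0,t_1]$. Let $\eta\in C_c^\infty((t_0,t_1))$ rise to $1$ before both $c$ and $K$, and decrease to $0$ within a very short interval before $t_1$. Then
\[
\int_{E_r}|\Box(\eta\chi)|\le\eps+\int_c^{t_1}|\eta'|\int_{E_r(t)}\chi\,d\mu\,dt\le2\eps .
\]
So $E_r$ is sealed.

Now suppose $P_1^+$ is finite at some radius. After multiplying $\Psi$ by a constant, this radius is $1$. Let $p$ be the integrand of $P_1^+(1)$. With $\theta_j$ as in the proof of Theorem~\ref{main}, consider the bounded nondecreasing function
\[
H_j(z)=\int\theta_j(s)\min\{z,s\}\,ds=z\int\theta_j\,ds-F_1^{\theta_j}(z).
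\]
By (\ref{chain}), $LH_j(\Psi)\ge-p$. Choose $k\ge0$ with $R\ge-k$ for $t>t_0$, so that $Le^{k(b-t)}\le0$ there. The function
\[
u=[H_j(\Psi)-\delta e^{k(b-t)}]_+
\]
is bounded and vanishes off the heatball $\{\Psi>\delta\}$. By (\ref{kato}), it satisfies $Lu\ge-p$. Lemma~\ref{green} with $\varphi=e^t$ gives $\int u\le e^{b-c}P_1^+(1)$.

Let $\delta\to0$ and $j\to\infty$. We find that $\int H(\Psi)<\infty$, where $H(z)=z$ for $z\le1$ and $H(z)=1+\log z$ for $z>1$. Since $[\psi_{(r)}]_+\le C_rH(\Psi)$, Assumption~\ref{A2} holds for every $\bar r$ whenever $\varphi$ and $\Box\varphi$ are bounded. Theorem~\ref{main} now shows that $P_1^+(r)<\infty$ for $r>1$, and this is clear for $r\le1$. The identity is Theorem~\ref{main}(2), applied to $\varphi+C$ and to $C$ for a large constant $C$.
\end{proof}

\begin{remark}
If the flow is ancient, then $R\ge0$ and we may let $c\to-\infty$ by monotone convergence. So for every smooth $\varphi\ge0$ with $\Box\varphi\ge0$, the unrestricted quantity $P_\varphi(r)/r^n\in[0,\infty]$ is nonincreasing on $(0,\infty)$.
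\end{remark}

\subsection{Local and global densities at a singular time}

We do not identify $\lim_{r\searrow0}P_1(r)/r^n$ in the generality of Corollary~\ref{RF}. On closed manifolds we can do so at any singular time. For compact shrinking solitons, the agreement of local and global densities is in \cite[\S4.2]{EKNT}.

\begin{corollary}
Let $g(t)$, $a<t<b$, be a Ricci flow on a closed manifold. Let $\mathcal K_i$ be conjugate heat kernels with poles $(x_i,t_i)$, where $t_i\nearrow b$. Let $\Psi$ be any $L^1_{loc}$ limit of subsolutions $\Psi_i\le\mathcal K_i$, restricted to $t>c$. Then $P_1(r)/r^n$ is finite and nonincreasing on $(0,\infty)$, and
\[
\lim_{r\searrow0}\frac{P_1(r)}{r^n}=\lim_{t\nearrow b}\int_{\M^n}\Psi\,d\mu=:\Theta .
\]
\end{corollary}

One may take for $\Psi_i$ the kernels themselves, or the reduced-volume densities \cite[\S7 and Corollary 9.5]{P}. No Type I hypothesis is needed.

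\begin{proof}
Let $R\ge-k$ for $t>c$, and put $\tau=t_i-t$ and $A=-\frac n4\log(4\pi e\tau)$. With respect to the probability measure $\mathcal K_i\,d\mu_{g(t)}$, the function $\log\mathcal K_i$ has mean at least $2A$ and variance at most $n+2k\tau$ \cite[\S5]{B}. For small $\tau$, split the heatball according to whether $\log\mathcal K_i\le A$. Chebyshev's inequality gives
\[
\Vol_{g(t)}\{\mathcal K_i>r^{-n}\}\le r^n(n+2k\tau)A^{-2}+e^{-A}.
\]
This tends to zero as $t\nearrow b$, uniformly in $i$. Hence $\Psi\to0$ in measure.

The integral $\int\Psi\,d\mu\le1$ is nondecreasing in $t$. So $\Theta$ exists, and it is the total mass of $m$. The volume of $\M^n$ stays bounded, and therefore $\int F_r^\theta(\Psi)\,d\mu\to\Theta\int\theta\,ds$ as $t\nearrow b$. Integrate $LF_r^{\theta_j}(\Psi)$ over space-time and let $j\to\infty$, noting that $[R]_-B_r\le k\Psi$. The result is
\[
\frac{P_1(r)}{r^n}=\Theta-\int_{\{z>r^{-n}\}}\Big(1-\frac1{r^nz}\Big)dm ,
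\]
from which all the claims follow.
\end{proof}

\subsection{Flows through singularities}

The proofs of parts (1) and (2) of Theorem~\ref{main} use the product structure of $\X$ only locally. They therefore apply unchanged to Ricci flow space-times, whose slices may be incomplete and may change topology. The three-dimensional singular Ricci flows of Kleiner and Lott \cite{KL} have the following two properties on $\{t\le b\}$. First, $R$ is proper and bounded below. Second, by the canonical neighborhood assumption, $\partial_tR\le\Lambda R^2$ wherever $R$ is large, for some $\Lambda\ge1$.

\begin{corollary}
On a Ricci flow space-time with these two properties, let $\Psi$ be a subsolution on $\{t<b\}$ with $\Vol E_r(t)\to0$ as $t\nearrow b$ for every $r$. Then no heatball is massive. So (\ref{formula}) holds for every $\bar r$ and $\varphi$ satisfying Assumption~\ref{A2}.
\end{corollary}

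\begin{proof}
We use a version of Khas'minskii's test (see \cite{G}). Choose $C_0\ge0$ with $R+C_0\ge1$, and let $V=(R+C_0)^{1/(2\Lambda)}$. Since $\Delta R=\partial_tR-2|\Rc|^2\le\partial_tR$, we have $(\partial_t+\Delta)V\le RV$ where $R$ is large. By properness, $LV\le CV$ everywhere.

Let $u$ be a bounded subsolution vanishing off $E_r$. By (\ref{kato}), $[u-\delta e^{-Ct}V]_+$ is a subsolution. It vanishes off a compact subset of $\{t\le b\}$, so its spatial integral is nondecreasing in $t$. That integral is at most $\Vol E_r(t)\sup u$, which tends to zero. Hence $u\le\delta e^{-Ct}V$ for every $\delta>0$.
\end{proof}

\section{Heatballs for heat kernels}\label{kernels}

Let $g(t)$ be any family of metrics that is smooth on $\M^n\times(a,b]$, complete or not. Let $\mathcal K$ be the minimal conjugate heat kernel with pole $(\bar x,b)$. It is the increasing limit of the Dirichlet kernels $\mathcal K_j$ of an exhaustion $\Omega_j$.

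\begin{corollary}
If $\Psi\le\mathcal K$ is a subsolution, then none of its heatballs is massive. So (\ref{formula}) holds for every $\bar r$ and $\varphi$ satisfying Assumption~\ref{A2}.
\end{corollary}

\begin{proof}
Let $u$ be a bounded subsolution vanishing off $E_r$. After scaling, $u\le\min\{\mathcal K,r^{-n}\}$. Fix $j$ and $t_0>a$. For large $C$, the function $W=\mathcal K-\mathcal K_j+\delta e^{C(b-t)}$ is positive and satisfies $LW\le0$ on $\Omega_j\times(t_0,b)$. Since $u-W\le\mathcal K_j-\delta$, the subsolution $[u-W]_+$ vanishes near $\partial\Omega_j$. Its spatial integral is therefore nondecreasing. That integral is at most $\int_{\Omega_j}\min\{\mathcal K,r^{-n}\}\,d\mu$, which tends to zero as $t\nearrow b$. Thus $u\le W$. Letting $\delta\to0$ and $j\to\infty$ gives $u=0$.
\end{proof}

\section{A complete flow without monotonicity}\label{counter}

We construct a complete flow that satisfies all hypotheses of \cite[Theorem 7]{EKNT} except precompactness of $E_{\bar r}$, and for which monotonicity fails. The example also shows that $h+\Rc\ge0$ cannot be dropped from Theorem~\ref{cutoff}.

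\begin{example}
Let $\M^2=(0,1)\times S^1$ have coordinates $(x,y)$, and let $\tau=b-t\in[0,3]$. Choose disjoint closed intervals $I_k\subset(0,1)$ that accumulate exactly at $0$ and $1$. In the interior of $I_k$, choose a closed interval $J_k$, and write its length as $2\pi/N_k$. Since $\int_0^{2\pi}(1+\cos s)^{-1/2}ds=\infty$, there is $\gamma_k\in(0,1)$ with
\[
\int_0^{2\pi}(1+\gamma_k\cos s)^{-1/2}\,ds\ge N_k .
\]
Let $c_k$ be smooth and supported in $I_k$, with $0\le c_k\le\gamma_k$ and $c_k=\gamma_k$ on $J_k$. Put
\[
q=\sum_k\eps_kc_k(x)\sin(\tau/\eps_k+N_kx),\qquad U=e^{x+\tau+q},
\]
where the $\eps_k>0$ are so small that $|q|,|q_x|,|q_{xx}|\le1/10$. Define
\[
A=\frac{U_\tau}{U_{xx}}=\frac{1+q_\tau}{(1+q_x)^2+q_{xx}},\qquad g=A^{-1}dx^2+A\,dy^2 .
\]
Then $0<A\le2(1+q_\tau)$, so $\int_{J_k}A^{-1/2}dx\ge2^{-1/2}$ at every time. Hence each $g(t)$ is complete. The area form is $dx\,dy$, so the area is finite and $S=0$.

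The function $U_x$ solves the conjugate heat equation, because $(U_x)_\tau=(AU_{xx})_x$. It satisfies $0.9e^{\tau-0.1}\le U_x\le1.1e^{\tau+1.1}$, and $|\nabla U_x|^2=U_\tau U_{xx}$ is positive and bounded. Let $\Psi=\omega(\tau)U_x$, where $\omega$ is smooth, positive and nonincreasing, with $\omega=1$ on $[0,2]$ and $\omega\le1/100$ near $3$. Then $\Psi$ is a smooth positive subsolution, and $\psi$, $|\nabla\psi|$ and $L\Psi/\Psi$ are bounded.

Take $\bar r=1/2$. The heatball $E_{\bar r}=\{\Psi>4\}$ stays away from both ends of the time interval and contains the slice $\tau=2$. Thus $P_1(\bar r)>0$. But $\Psi$ is bounded, so $P_1(r)=0$ for small $r$. Hence $P_1(r)/r^2$ fails to be nonincreasing on $(0,\bar r]$.
\end{example}

\section{Appendix: rough subsolutions}

These two facts are local and of a standard kind. Recording a measure together with the level at which it acts is familiar from the theory of renormalized solutions; see for example \cite{PP}.

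\begin{lemma}\label{chainlemma}
Let $\Psi$ satisfy Assumption~\ref{A1}, except that it may change sign. There is a unique signed Radon measure $m$ on $\X\times\mathbb R$, with bounded $z$-support over compact subsets of $\X$, for which (\ref{chain}) holds. It satisfies $\pi_*m^\pm\le\nu^\pm$. If $\Psi$ is continuous, then $m$ is the lift of $\nu$ to the graph of $\Psi$. In all cases,
\begin{equation}\label{kato}
L[\Psi]_+\ge-\nu^- .
\end{equation}
\end{lemma}

\begin{proof}
In local coordinates with $d\mu=J\,dx$, the equation reads
\[
\partial_t\Psi+\partial_iV^i+f=\nu/J ,
\]
where $V^i=g^{ij}\partial_j\Psi$ and $f=V^i\partial_i\log J-S\Psi$ belong to $L^2_{loc}$. Denote space-time mollification by a subscript $\eps$. Then
\[
\partial_t\beta(\Psi_\eps)+\partial_i\big(\beta'(\Psi_\eps)V^i_\eps\big)-\beta''(\Psi_\eps)V^i_\eps\partial_i\Psi_\eps+\beta'(\Psi_\eps)f_\eps=\beta'(\Psi_\eps)(\nu/J)_\eps .
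\]
The $\Psi_\eps$ are locally uniformly bounded and converge a.e., while $\nabla\Psi_\eps$, $V_\eps$ and $f_\eps$ converge in $L^2_{loc}$. So the left side converges in distributions to
\[
L\beta(\Psi)-\beta''(\Psi)|\nabla\Psi|^2-S\big(\Psi\beta'(\Psi)-\beta(\Psi)\big).
\]
Lift the measures $J(\nu^\pm/J)_\eps\,dx\,dt$ to the graph of $\Psi_\eps$. Along a subsequence, they converge weakly to nonnegative measures that project to $\nu^\pm$. The difference $m$ of these limits satisfies (\ref{chain}). Since $\beta'$ is arbitrary, (\ref{chain}) determines $m$, so the local constructions agree. If $\Psi$ is continuous, then $\Psi_\eps\to\Psi$ locally uniformly, which identifies $m$.

For (\ref{kato}), take $\beta=G_\delta$ and let $\delta\to0$, using $0\le zG_\delta'(z)-G_\delta(z)\le2\delta$.
\end{proof}

\begin{lemma}\label{regular}
Every subsolution $u$ satisfies Assumption~\ref{A1}.
\end{lemma}

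\begin{proof}
The nonnegative distribution $\nu=Lu$ is a Radon measure. Take coordinate cylinders $Q'\Subset Q\Subset\X$. Let $v$ be the Green potential in $Q$, for the operator $-L$, of $\nu|_{Q'}$. Let $v_j\ge0$ be the smooth potentials of mollifications of $\nu|_{Q'}$, so that $v_j\to v$ in $L^1(Q)$. The function $H=u+v$ solves $LH=0$ in $Q'$, hence is smooth there.

The functions $u_j=[H-v_j]_+$ are locally Lipschitz subsolutions in $Q'$. They are bounded by $H$ and converge to $u$ in $L^1(Q')$. Testing with $\zeta^2u_j$, where $\zeta\in C_c^\infty(Q')$, gives the Caccioppoli estimate
\[
\int\zeta^2|\nabla u_j|^2\le C_\zeta\int_{\operatorname{supp}\zeta}H^2 .
\]
So $u$ is locally bounded and $\nabla u\in L^2_{loc}$.
\end{proof}

\end{document}
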